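\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EX}{{$\eta$-$\xi$ }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sh}{sh}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Thermal Quantum Field Theories on acausal sections of $\eta$-$\xi$ spacetime:\\ a unification to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Matsubara formalism, Thermo Field Dynamics and the Path Ordered Method are known to arise from the Euclidean section and a one-parameter family of Lorentzian sections of the complex \EX spacetime. We extend this unification to an infinite-dimensional class of sections, which may bend in complex space as well as in complex time, and we prove it for renormalized interacting fields. The Klein--Gordon operator of a section obeys the Euclidean resolvent bound if and only if the section is \emph{acausal}, i.e., the squared lengths of its tangent vectors stay uniformly away from the negative real axis. For a massive scalar field with any polynomial interaction, in any dimension and to all orders, the $n$-point functions of all acausal sections are restrictions of one holomorphic function. The real-time formalisms are its boundary values. For $n=2$ we find the domain exactly: the interacting thermal propagator is holomorphic on the whole cut domain of the free one, a dense set which is much larger than the tube of the relativistic KMS condition. For the sine-Gordon model below the free-fermion point we prove section independence and the same analyticity non-perturbatively, with bounds that are uniform in the volume.
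\end{abstract}

\maketitle

\section{Introduction}

Thermal Quantum Field Theory (TQFT) comes in several formalisms~\cite{LW}. The Matsubara formalism works with a periodic imaginary time. The Path Ordered Method (POM) uses a path in the complex time plane, usually the Niemi--Semenoff path~\cite{NS}, whose two horizontal legs are separated by $\sigma\beta$ with $0\le\sigma\le1$. Thermo Field Dynamics (TFD) keeps time real and doubles the fields.

Gui~\cite{Gui} proposed to regard such formalisms as one field theory restricted to different sections of a complex manifold, the \EX spacetime. Blasone, Jizba and Luciano~\cite{BJL} (see also Ref.~\cite{BGV}) described a one-parameter family of extended Lorentzian sections and identified its parameter with the $\sigma$ of POM and TFD. Their identification concerns free propagators and formal generating functionals, with the vertical parts of the path dropped. It leaves open which sections carry a thermal field theory, whether they all give the same renormalized theory, and whether the geometry implies anything that time paths do not.

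Much is known about time paths. Independence of the path is standard at the formal level~\cite{LW}, also for paths with many folds~\cite{OTO}, and real-time perturbation theory has been constructed to all orders~\cite{Steinmann,FL}. Complex spatial arguments enter through the relativistic Kubo--Martin--Schwinger (KMS) condition of Bros and Buchholz~\cite{BB1}. It makes the two-point function analytic in the tube
\begin{equation}\label{BBtube}
|\im{\bf x}|\,<\,-\im t\,<\,\beta-|\im{\bf x}|\,.
\end{equation}
Reference~\cite{BB2} reports that Steinmann verified this condition in perturbation theory, and suggests that the true domain is larger. J\"akel and Robl~\cite{JR} established an $n$-point version for the $P(\phi)_2$ model. Quantization along a spatial direction gives a second tube, $|\re t|<|\re{\bf x}|$, which is used in Ref.~\cite{JR} and in the thermal bootstrap~\cite{IKMPS}. Neither tube reaches separations at which $\re t$ and $\im{\bf x}$ are both large compared with $\beta$ and $\re{\bf x}$.

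Complex metrics have meanwhile been studied in their own right. Kontsevich and Segal~\cite{KS} call a metric allowable if its eigenvalues in a real basis obey $\sum_i|\arg\lambda_i|<\pi$. They prove that vacuum Wightman functions extend to \emph{linear} allowable subspaces, and their treatment of curved ones leads to a conjecture about the domain of holomorphy. Caminiti and Herderschee~\cite{CH} have proposed a weaker, spectral criterion for one-loop determinants.

In this paper we settle the three questions above for scalar fields. Our results are the following.

i) The Klein--Gordon operator of a section obeys the Euclidean resolvent bound exactly when the section is acausal (Theorem~\ref{T1}). This class contains all uniformly allowable sections, and in general it is larger.

ii) To all orders of renormalized perturbation theory, the $n$-point functions of all acausal sections are restrictions of a single-valued holomorphic function $S_n$ (Theorem~\ref{T2}). The family of Ref.~\cite{BJL} is recovered from its boundary values, with the vertical parts of the path included.

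iii) The function $S_2$ is holomorphic everywhere except on the light-cone cuts of the thermal images, and this domain cannot be enlarged (Theorem~\ref{T3}).

iv) In the sine-Gordon model, section independence and analyticity on the same domains hold non-perturbatively (Theorem~\ref{T4}).

To our knowledge, results ii)--iv) are new. Several of the tools are not. Describing a domain by the submanifolds that pass through a configuration is the idea of Ref.~\cite{KS}. The local part of i) is an instance of Agmon's ray condition~\cite{Agmon}, on which the criterion of Ref.~\cite{CH} also rests. Continuing a real diffeomorphism in a parameter is Hunziker's distortion method~\cite{Hunziker}, and deformations of time contours in position-space graphs appear in Ref.~\cite{HMM}. Other sources are credited where they are used.

The plan of the paper is as follows. Section~\ref{S2} introduces acausal sections and derives their global geometry. Section~\ref{S3} constructs the propagator and the renormalized graphs on them. Section~\ref{S4} proves the unification and its consequences. Section~\ref{S5} discusses the scope of the results.

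\section{\EX spacetime -- from Euclidean to acausal sections}\label{S2}

In $d\ge2$ complex dimensions, and with $\alpha=2\pi/\beta$, the line element of \EX spacetime is~\cite{Gui}
\begin{equation}
ds^2\,=\,\frac{-d\eta^2+d\xi^2}{\alpha^2(\xi^2-\eta^2)}\,+\,dz_2^2+\dots+dz_{d-1}^2\,.
\end{equation}

\subsection{Euclidean and Lorentzian sections}

Let us put
\begin{equation}\label{coord}
\xi\pm\eta\,=\,\alpha^{-1}e^{\alpha z^\pm},\qquad z^\pm\,=\,z_1\mp iz_0\,.
\end{equation}
Then $ds^2=\sum_\mu dz_\mu^2$, and the Minkowski time is $t=-iz_0$. Equation~(\ref{coord}) exhibits
\begin{equation}
\X\,=\,\C^d/\beta\Z e_0\,,\qquad e_0=(1,{\bf 0})\,,
\end{equation}
as a covering of the region $\xi^2\neq\eta^2$. Every section that can be deformed into the Euclidean one lifts to $\X$, and we work there. The Euclidean section is $M=\R^d/\beta\Z e_0$. The two wedges of the extended Lorentzian section of Ref.~\cite{BJL} are $\re z_0=0$ and $\re z_0=\sigma\beta$, with real spatial coordinates.

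For $w\in\C^d$ we write $w^2=\sum w_\mu^2$ and $|w|^2=\sum|w_\mu|^2$, and we denote by $\rho(w)=\sqrt{w^2}$ the root with $\re\rho\ge0$. We call $w$ \emph{causal} if $w^2\in(-\infty,0]$. For real Minkowski vectors this is the usual notion.

\subsection{Acausal sections}\label{S2B}

Write $w=p+iq$ with $p,q$ real. Then $w$ is causal exactly when $p\cdot q=0$ and $|p|\le|q|$, i.e., when $p$ lies in the disc of radius $|q|$ orthogonal to $q$. This disc is the set of vectors $Aq$, where $A$ runs over the real antisymmetric matrices with $\|A\|\le1$. Indeed, every $Aq$ lies in the disc, and a point $p$ of the disc is obtained from $A=(pq^T-qp^T)/|q|^2$. Hence the causal cone is the union of the real \emph{linear} spaces
\begin{equation}
L_A\,=\,\{Aq+iq:\ q\in\R^d\}\,.
\end{equation}
We measure the departure from it by the distance of $p$ from the disc,
\begin{equation}
\nu(p+iq)\,=\,\min_A|p-Aq|\,.
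\end{equation}
The function $\nu$ is Lipschitz, homogeneous of degree one, and vanishes exactly on causal vectors. It satisfies
\begin{align}
&\nu(p+isq)\,\ge\,\nu(p+iq)\qquad(0\le s\le1)\,,\label{N1}\\
&\nu(w)\,\ge\,|p|-|q|\,,\qquad \nu(w)\,\ge\,|\hat n\cdot p|-|q_\perp|\,,\label{N2}\\
&\nu(w)\,\le\,\re\rho(w)\,\le\,|\rho(w)|\,\le\,|w|\,,\label{N3}
\end{align}
where $\hat n$ is any real unit vector and $q_\perp$ is the part of $q$ orthogonal to it. Equation~(\ref{N1}) holds because the disc shrinks with $s$. Equation~(\ref{N2}) follows from $|Aq|\le|q|$ and $\hat n\cdot Aq=\hat n\cdot Aq_\perp$.

Only the first inequality in Eq.~(\ref{N3}) needs proof, and we may assume $q\ne0$. Write $\rho=r+ir'$, so that $r^2-r'^2=|p|^2-|q|^2$, $rr'=p\cdot q$ and $r^2+r'^2\le|p|^2+|q|^2$. Then $r'=|q|\cos\vartheta$ for some $\vartheta\in[0,\pi]$. The components of $p$ along and across $q$ are therefore $r\cos\vartheta$ and $(r^2+|q|^2)^{1/2}\sin\vartheta$. The point of the disc at radius $|q|\sin\vartheta$ in the same transverse direction lies within distance $r$ of $p$, as required.

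By a \emph{section} we mean a smooth map $z:\R^d\to\C^d$ with $z(x+\beta e_0)=z(x)+\beta e_0$, such that $Dz$ and all its derivatives are bounded and $J=\det Dz$ is bounded away from zero. It descends to a map $M\to\X$, and it carries the metric $g=Dz^TDz$ and the volume element $J\,d^dx$. We call the section \emph{acausal} if, for some $\kappa>0$,
\begin{equation}\label{acausal}
\nu\big(Dz(x)v\big)\,\ge\,\kappa|v|\qquad\mbox{for all }x,v\in\R^d\,.
\end{equation}
The lower bound on $J$ is then automatic. If $J$ vanished, the tangent plane would contain a complex line, and every complex line contains nonzero causal vectors. The bound is uniform because the matrices of bounded norm that obey Eq.~(\ref{acausal}) form a compact set.

Equation~(\ref{acausal}) is local, whereas a propagator connects distant points. The next lemma bridges this gap.

\begin{lemma}\label{L1}
On an acausal section each map $F_A=\re z-A\im z$ is a diffeomorphism of $\R^d$ with $|F_A(x)-F_A(x')|\ge\kappa|x-x'|$. Consequently
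\begin{equation}\label{chord}
\nu\big(z(x)-z(x')\big)\,\ge\,\kappa|x-x'|\qquad\mbox{for all }x,x'\in\R^d\,.
\end{equation}
\end{lemma}

\begin{proof}
Equation~(\ref{acausal}) says that $\|(DF_A)^{-1}\|\le1/\kappa$ everywhere. By Hadamard's theorem~\cite{Hadamard}, a $C^1$ map of $\R^d$ whose derivative has a uniformly bounded inverse is a diffeomorphism. The mean value inequality then shows that $F_A^{-1}$ has Lipschitz constant $1/\kappa$. Taking the minimum over $A$ gives Eq.~(\ref{chord}).
\end{proof}

The case $A=0$ shows that $\re z$ is a global coordinate. After a reparametrization with bounded derivatives, every acausal section is thus a graph,
\begin{equation}
z(x)\,=\,x+if(x)\,,\qquad f:M\to\R^d\,,
\end{equation}
and we always orient it accordingly.

Two holomorphic families of sections will be used. The first is
\begin{equation}\label{famS}
z_s(x)\,=\,x+isf(x)\,.
\end{equation}
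By Eq.~(\ref{N1}) and the Lipschitz property of $\nu$, these sections are acausal, with a common constant, for $s$ in a convex complex neighborhood $U$ of $[0,1]$. For $s=-ir$ with $r$ real and small, $z_s=x+rf$ is a \emph{real} orientation-preserving diffeomorphism of $M$. The second family moves given distinct points $x_1,\dots,x_n\in M$ independently:
\begin{equation}\label{famH}
z^h(x)\,=\,z(x)+\sum_{j}\chi_j(x)h_j\,,\qquad \chi_j\in C_c^\infty(M)\,,\quad\chi_j(x_i)=\delta_{ij}\,.
\end{equation}
It is acausal, again with a common constant, for small $h_j\in\C^d$.

Let $\D_n\subset\X^n$ be the set of $n$-tuples of distinct points that lie on a common acausal section. Equation~(\ref{famH}) shows that $\D_n$ is open. Equation~(\ref{famS}) joins each of its points to a real configuration, so $\D_n$ is connected. It is also invariant under permutations and complex translations.

\subsection{Examples of acausal sections}

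The first example is a time path combined with an imaginary spatial displacement,
\begin{equation}\label{ex1}
z(x)\,=\,\big(x_0+iT(x_0),\ {\bf x}-i{\bf Y}(x_0)\big)\,,\qquad c=\sup|{\bf Y}'|<1\,,
\end{equation}
with $T$ and ${\bf Y}$ smooth and $\beta$-periodic. For a tangent vector $Dz\,v$, Eq.~(\ref{N2}) gives $\nu\ge(1-c)|v_0|$ and $\nu\ge|v|-(1+|T'|)|v_0|$. The section is therefore acausal, with
\begin{equation}\label{kap}
\kappa\,=\,\frac{1-c}{2+\sup|T'|}\,.
\end{equation}

The second example displaces $M$ along a fixed real unit vector $\hat n$,
\begin{equation}\label{ex2}
z(x)\,=\,x+iT(x)\,\hat n\,,\qquad c=\sup|\nabla_{\!\perp}T|<1\,.
\end{equation}
Here $T$ is a real function on $M$ with bounded derivatives, and $\nabla_{\!\perp}$ is the gradient orthogonal to $\hat n$. Now Eq.~(\ref{N2}) gives $\nu\ge|\hat n\cdot v|$ and $\nu\ge(1-c)|v|-|\nabla T||\hat n\cdot v|$, so this section is acausal too. For $\hat n=e_0$ it is a time path that varies from place to place. For a tilted $\hat n$ the deformation winds helically around the thermal cylinder.

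Finally, an allowable metric has $g(v,v)\notin(-\infty,0]$ for $v\ne0$~\cite{KS}. A section whose metric stays in a compact set of allowable metrics is hence acausal. The converse is false. The section $z=(x_0,(1+ic){\bf x})$ is acausal for all real $c$, but it is allowable only if $2(d-1)\arctan|c|<\pi$.

\section{Field quantization on acausal sections}\label{S3}

On a section we consider the action
\begin{equation}\label{action}
\int_M\Big[\frac12\,g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi+\frac{m^2}{2}\,\phi^2+V(\phi)\Big]J\,d^dx\,,
\end{equation}
where $m>0$ and $V$ is a polynomial. Its Feynman rules require the inverse of
\begin{equation}
P_m\,=\,-J^{-1}\partial_\mu\,Jg^{\mu\nu}\partial_\nu+m^2\,.
\end{equation}

\subsection{Free field}

The vacuum and thermal propagators are
\begin{equation}\label{prop}
G(w)\,=\,(2\pi)^{-d/2}\Big(\frac m\rho\Big)^{d/2-1}K_{d/2-1}(m\rho)\,,\qquad
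G_\beta(w)\,=\,\sum_{k\in\Z}G(w+k\beta e_0)\,.
\end{equation}
By Eqs.~(\ref{N2})-(\ref{N3}), the sum converges locally uniformly on the \emph{cut domain}
\begin{equation}\label{Omega}
\Omega\,=\,\big\{w\in\X:\ (w+k\beta e_0)^2\notin(-\infty,0]\ \mbox{ for all }k\in\Z\big\}\,,
\end{equation}
which is open and dense in $\X$. Below, norms of functions refer to $L^2(M,d^dx)$.

\begin{theorem}\label{T1}
A section is acausal if and only if there is a constant $C$ such that
\begin{equation}\label{resolvent}
m^2\|u\|+m\|\nabla u\|\,\le\,C\|P_mu\|\qquad\mbox{for all }m>0,\ u\in C_c^\infty(M)\,.
\end{equation}
In that case $P_m:H^2\to L^2$ is bijective, and its inverse has the kernel $G_\beta(z(x)-z(x'))$ with respect to $J\,d^dx'$.
\end{theorem}

\begin{proof}
We begin with a duality. Let $B$ be an invertible complex matrix. Under the nondegenerate real pairing $\im(w\cdot w')$, the annihilator of $B\R^d$ is $B^{-T}\R^d$, and each $L_A$ is its own annihilator. All these spaces have real dimension $d$, so $B\R^d\cap L_A=0$ if and only if $B^{-T}\R^d\cap L_A=0$. Thus $(Bv)^2$ avoids $(-\infty,0]$ for all real $v\ne0$ exactly when $(B^{-T}k)^2$ does so for all real $k\neq0$. For $B=Dz$ the latter quantity is the principal symbol $g^{\mu\nu}k_\mu k_\nu$.

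Assume Eq.~(\ref{resolvent}). Insert $u=e^{i\ell k\cdot x}\psi(\sqrt\ell\,(x-x_*))$, with $\psi$ a bump function, put $m=\ell\mu$, and let $\ell\to\infty$. With $B=Dz(x_*)$ this gives
\begin{equation}
\mu^2+\mu|k|\,\le\,C\,\big|(B^{-T}k)^2+\mu^2\big|\qquad(\mu>0)\,.
\end{equation}
The inequality persists on the closure of the set of these $B$, which is a compact set of invertible matrices. It excludes $(B^{-T}k)^2<0$, and the limit $\mu\to0$ excludes $(B^{-T}k)^2=0$ for $k\ne0$. Duality and compactness give Eq.~(\ref{acausal}).

Conversely, take an acausal section in graph form. By Eqs.~(\ref{N3}) and (\ref{chord}), a chord $w=z(x)-z(x')$ with $y=x-x'$ satisfies
\begin{equation}\label{rhobound}
\kappa|y|\,\le\,\re\rho(w)\,\le\,|\rho(w)|\,\le\,|w|\,\le\,\sup\|Dz\|\,|y|\,.
\end{equation}
The behavior of $K_{d/2-1}$ at zero and at infinity then yields
\begin{equation}\label{Gbound}
|G(w)|+m^{-1}|\nabla G(w)|\,\le\,C\,m^{d-2}\,(m|y|)^{1-d}\,e^{-\kappa m|y|/2}\,.
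\end{equation}
We claim that, for $u\in C_c^\infty(M)$,
\begin{equation}\label{green}
u(x)\,=\,\int_MG_\beta\big(z(x)-z(x')\big)\,(P_mu)(x')\,J(x')\,d^dx'\,.
\end{equation}
Replace $z$ by $z_s$ throughout, including in $P_m$ and $J$. By Eq.~(\ref{Gbound}), the right-hand side is holomorphic in $s\in U$. For small $s=-ir$ it equals $u(x)$, because Eq.~(\ref{green}) is then the Euclidean identity written in curvilinear coordinates. It therefore equals $u(x)$ at $s=1$.

Young's inequality and Eqs.~(\ref{Gbound})-(\ref{green}) give Eq.~(\ref{resolvent}). They also show that the integral operator $\mathcal G$ in Eq.~(\ref{green}) is bounded and that $\mathcal GP_m=1$ on $H^2$. Both operators are symmetric for the bilinear form $\int uu'J\,d^dx$, so $P_m\mathcal Gu=u$ in the sense of distributions for $u\in L^2$. By the duality, $P_m$ is uniformly elliptic, and hence $\mathcal Gu\in H^2$.
\end{proof}

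\subsection{Interacting field}

Let $\Gamma$ be a graph with $n\ge1$ external vertices at distinct points $x_j\in M$, such that each connected component contains an external vertex. External vertices may have any valence, so that composite fields are included. We normal order with respect to the vacuum. A line from a vertex to itself is then the constant $\sum_{k\ne0}G(k\beta e_0)$ and can be factored out.

On each remaining line $a=1,\dots,E$ we replace $G$ by $G^{\lambda_a}=(m\rho)^{\lambda_a}G$, and we define
\begin{equation}\label{feyn}
I_\Gamma(\lambda)\,=\,\int\prod_aG_\beta^{\lambda_a}\big(z(x_{a^+})-z(x_{a^-})\big)\prod_{v\ {\rm internal}}J(x_v)\,d^dx_v\,,
\end{equation}
where $a^\pm$ are the ends of the line $a$. By Eq.~(\ref{rhobound}), the integral converges absolutely when all $\re\lambda_a$ are large. Derivatives with respect to $z$ may act on the regularized lines, so that arbitrary finite counterterms are covered.

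The renormalized graph is obtained by continuing in $\lambda$ and applying Speer's evaluator~\cite{Speer} (see Ref.~\cite{Dang} for the position-space scheme),
\begin{equation}\label{speer}
I_\Gamma^{\rm ren}\,=\,\frac1{E!}\sum_{\pi}\ \oint_{|\lambda_a|=4^{-\pi(a)}}I_\Gamma(\lambda)\prod_a\frac{d\lambda_a}{2\pi i\lambda_a}\,.
\end{equation}
The sum runs over the permutations of the lines. The prescription is the same for every temperature and every section. On the tori in Eq.~(\ref{speer}), each nonempty partial sum of the $\lambda_a$ has modulus strictly between $0$ and $1/3$. The following lemma therefore shows that $I_\Gamma^{\rm ren}$ is well defined.

\begin{lemma}\label{L2}
On an acausal section, $I_\Gamma(\lambda)$ extends meromorphically to $\C^E$, with poles only where a nonempty partial sum of the $\lambda_a$ is an integer. It depends holomorphically on the parameters $s$ and $h$ of Eqs.~(\ref{famS})-(\ref{famH}). There are constants $C$ and $N$, depending only on $\Gamma,d,m,\beta$, such that
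\begin{equation}\label{poly}
|I_\Gamma^{\rm ren}|\,\le\,C\,b^N
\end{equation}
whenever $b\ge1$ bounds $1/\kappa$, the $C^N$ norm of $Dz$ and all $1/\dist(x_i,x_j)$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\R^d)$ equal to $1$ near the origin and supported in the unit ball, and put $\varepsilon=c/b$ with $c=c(\Gamma,\beta)$ small. In each term of each image sum insert $1=\chi(y/\varepsilon)+[1-\chi(y/\varepsilon)]$, where $y$ is the corresponding real separation. This splits every line into a near part and a far part.

For $\lambda$ in a compact set, each derivative of $G^\lambda$ is bounded by $e^{-m\re\rho}$ times a polynomial in $|w|$ and $1/|\rho|$. By Eq.~(\ref{rhobound}), a far part is thus smooth on $M\times M$ and entire in $\lambda$. Each of its derivatives is bounded by
\begin{equation}\label{far}
C\,b^{N}e^{-\kappa m\dist(x,x')/2}\,,
\end{equation}
where $C$ and $N$ depend on the order of the derivative.

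Now expand the product over lines. In each term the near lines connect the vertices into clusters. If $c$ is small, then on the support of the term each cluster lifts to a small ball in $\R^d$ and contains at most one external vertex. In each cluster we choose a root, namely the external vertex if there is one, and we use the positions $y_v$ relative to it.

We need the following properties of the spherical Fulton--MacPherson compactification~\cite{AS}, whose use in renormalization is discussed in Ref.~\cite{BBK}. The configurations of distinct points $y_v\in\R^d$, with one point fixed at the origin, form the interior of a manifold with corners which maps properly onto the space of all such configurations, coincidences included. Its faces have defining functions $r_S$, labeled by the subsets $S$ of at least two points. The $y_v$, the unit vectors $\omega_{vv'}=(y_v-y_{v'})/|y_v-y_{v'}|$ and the Lebesgue density extend smoothly to it. Moreover, $|y_v-y_{v'}|$ equals $\prod_{S\ni v,v'}r_S$ times a smooth positive function. Let $\mathcal C$ be the product of these manifolds over the clusters. It does not depend on the section.

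For a near line with ends $x,x'$ and direction $\omega$ we have
\begin{equation}
\rho\big(z(x)-z(x')\big)\,=\,|x-x'|\,\rho(B\omega)\,,\qquad B=\int_0^1Dz\big(x'+\tau(x-x')\big)\,d\tau\,.
\end{equation}
By Lemma~\ref{L1}, $\nu(B\omega)\ge\kappa$ in the interior of $\mathcal C$, and by continuity on its boundary. Hence $\rho(B\omega)$ is smooth on $\mathcal C$ and has real part at least $\kappa$. The series for the Bessel function shows that $G^\lambda$ and its derivatives are finite sums of terms $\rho^{\lambda-k}(\ln\rho)^lH(w,\rho,\lambda)$, with $k\in\Z$, $l\in\{0,1\}$ and $H$ entire. On a near line $|\rho|\le|w|\le c$, so $H$ is evaluated on a fixed bounded set.

The integrand is therefore a finite sum of expressions
\begin{equation}
\Psi\,\prod_Sr_S^{\lambda_S+k_S}(\ln r_S)^{l_S}\,,\qquad k_S\in\Z\,.
\end{equation}
The product runs over the sets $S$ that contain a near line, and $\lambda_S$ is the sum of $\lambda_a$ over the near lines in $S$. The density $\Psi$ is smooth, entire in $\lambda$, and supported in a fixed compact part of $\mathcal C$. Its derivatives are bounded by powers of $b$ times the exponentials in Eq.~(\ref{far}).

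In charts where the vanishing $r_S$ are coordinates, we now apply the identity
\begin{equation}
\int_0^\infty r^\mu\psi(r)\,dr\,=\,\frac{(-1)^j}{(\mu+1)\cdots(\mu+j)}\int_0^\infty r^{\mu+j}\psi^{(j)}(r)\,dr
\end{equation}
and its $\mu$-derivatives to each $r_S$. This continues the integral over $\mathcal C$, with the stated poles. On a compact set of $\lambda$ it involves finitely many derivatives of $\Psi$.

It remains to integrate over the internal roots. Every cluster is joined to an external vertex by a chain of far lines and clusters. By Eq.~(\ref{far}) these integrals converge and cost only a power of $1/\kappa$. This proves Eq.~(\ref{poly}). All the bounds are locally uniform in $s$ and $h$, and $\Psi$ is holomorphic in them, which proves the remaining claim.
\end{proof}

The $n$-point function of a section is the formal power series in the couplings obtained by summing the $I_\Gamma^{\rm ren}$ with their usual weights.

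\section{Relationship between acausal sections and TQFTs}\label{S4}

So far each acausal section has its own quantum field theory. We now prove that all these theories are one and the same. We then recover the real-time formalisms and determine what the new sections add to them.

\subsection{Matsubara formalism}

On $M$ itself, Eq.~(\ref{feyn}) is a Matsubara graph in position space.

\begin{theorem}\label{T2}
At each order of renormalized perturbation theory, the Matsubara $n$-point function has a unique single-valued holomorphic extension $S_n$ to $\D_n$. On every acausal section, the $n$-point function of the action (\ref{action}) at distinct points equals $S_n(z(x_1),\dots,z(x_n))$. Both statements hold graph by graph.
\end{theorem}

\begin{proof}
Suppose that two acausal sections $x+if$ and $x+i\tilde f$ pass through the same points $z_j=x_j+iy_j$, so that $f(x_j)=\tilde f(x_j)=y_j$. Take all $\re\lambda_a$ large. Let $I(s)$ and $\tilde I(s)$ be the integrals (\ref{feyn}) on the two families (\ref{famS}). Both are holomorphic in a connected neighborhood of $[0,1]$.

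For $s=-ir$ with $r$ real and small, substitute $x_v\mapsto x_v+rf(x_v)$ at each internal vertex. The factor $J$ is exactly the Jacobian of this substitution. Hence $I(-ir)$ is the Matsubara graph with external points $x_j+ry_j$. The same is true of $\tilde I(-ir)$. By the identity theorem, $I(1)=\tilde I(1)$. By Lemma~\ref{L2} this equality extends meromorphically to all $\lambda$, and so it survives Eq.~(\ref{speer}).

Thus $I_\Gamma^{\rm ren}$ is a well-defined function on $\D_n$. Its value at $(z_j+h_j)$ can be computed on the section (\ref{famH}), so it is holomorphic by Lemma~\ref{L2}. It is unique because $\D_n$ is connected and contains an open set of real configurations.
\end{proof}

\subsection{Real time formalisms -- POM and TFD}

Lorentzian sections contain causal vectors and must be reached as limits. Write complex Minkowski points as $X_j-iY_j$ with $X_j,Y_j$ real, so that $z_j=(Y_j^0+iX_j^0,\,{\bf X}_j-i{\bf Y}_j)$. For $n\ge2$, let $\mathcal T_n$ be the tube in which the $n$ vectors
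\begin{equation}\label{cyc}
Y_1-Y_2\,,\quad\dots\,,\quad Y_{n-1}-Y_n\,,\quad Y_n+\beta e_0-Y_1
\end{equation}
lie in the open forward light cone. Let $\delta>0$ be the least value of $Y^0-|{\bf Y}|$ among them. For $n=2$ this is the tube (\ref{BBtube}).

\begin{corollary}\label{C1}
One has $\mathcal T_n\subset\D_n$, and at each order $|S_n|\le C(1+|X|)^N\delta^{-N}$ on $\mathcal T_n$ for some $C$ and $N$.
\end{corollary}

\begin{proof}
We construct a section (\ref{ex1}) with $T(Y_j^0)=X_j^0$ and ${\bf Y}(Y_j^0)={\bf Y}_j$. The points $Y_j^0$ divide the thermal circle into intervals of lengths $\ell\in[\delta,\beta]$. Across such an interval ${\bf Y}$ must change by at most $\ell-\delta$. We interpolate $T$ and ${\bf Y}$ with a smooth unit step that is constant near the ends and has slope at most $(1+\delta/2\beta)/\ell$. It can be chosen with $j$-th derivative $O(\delta^{-2j})$. Then
\begin{equation}
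|{\bf Y}'|\,\le\,(1-\delta/\beta)(1+\delta/2\beta)\,\le\,1-\delta/2\beta\,.
\end{equation}
The points $x_j=(Y_j^0,{\bf X}_j)$ are at least $\delta$ apart. By Eq.~(\ref{kap}), the number $b$ in Lemma~\ref{L2} can be taken polynomial in $|X|$ and $1/\delta$.
\end{proof}

A holomorphic function with such a bound in a convex tube has tempered boundary values~\cite{RS}. The limit $Y\to0$ defines the thermal Wightman distribution $W_n$. The symmetry and periodicity of $S_n$ then give the relativistic KMS condition, in agreement with Ref.~\cite{BB2}.

For ${\bf Y}=0$, the section (\ref{ex1}) is the time path $t=T(x_0)-ix_0$. On it $J\,d^dx=i\,dt\,d^{d-1}x$ and $G_\beta$ is the path-ordered propagator, so Eq.~(\ref{feyn}) is a POM graph. Horizontal legs are defined by the usual $i\epsilon$ prescription, in which small imaginary parts order the time arguments along the path. At distinct times on each leg, the POM functions are therefore boundary values of $S_n$, for any number of legs.

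For the Niemi--Semenoff path, the boundary value is taken at $Y_j=0$ on the first leg and at $Y_j=\sigma\beta e_0$ on the second. All these functions are thus obtained from $W_n$, with its arguments in path order, by shifting the times on the second leg by $-i\sigma\beta$. Identifying the fields on that leg with tilde fields, as in Ref.~\cite{BJL}, gives the TFD functions. This is the correspondence of Ref.~\cite{BJL}, now for renormalized interacting fields. No part of the path has been dropped, and the result is exactly independent of the turning points.

Vacuum bubbles are covered as well. Pinning one vertex of a connected vacuum graph gives a graph with $n=1$. By Theorem~\ref{T2} and translation invariance, its value is the same constant on every section. On a time path the remaining integration gives $\oint dz_0=\beta$ per unit spatial volume, so the pressure is the Matsubara one. We note that the vertical parts of the path do not lie in the regions $R_{I\!I\!I}$ and $R_{I\!V}$, with which Ref.~\cite{BJL} associates them. On any time path $\xi^2-\eta^2=\alpha^{-2}e^{2\alpha z_1}$ is positive, whereas it is negative in those regions.

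\subsection{Beyond time paths -- maximal analyticity}

The helical sections (\ref{ex2}) reach far outside the tube (\ref{BBtube}).

\begin{theorem}\label{T3}
One has $\D_2=\{(z,z'):z-z'\in\Omega\}$. Hence, to all orders, the thermal two-point function is holomorphic on the entire cut domain (\ref{Omega}). There is no larger open subset of $\X$ on which this holds.
\end{theorem}

\begin{proof}
Lemma~\ref{L1}, applied to all images of a point, gives one inclusion. For the other, let $w=p+iq\in\Omega$. If $q=0$, we use $M$. Otherwise put $\hat n=q/|q|$. By Eq.~(\ref{ex2}), it suffices to find a function $T$ on $M$, with bounded derivatives, such that
\begin{equation}\label{want}
T(0)=0\,,\qquad T(p)=|q|\,,\qquad\sup|\nabla_{\!\perp}T|<1\,.
\end{equation}
There are three cases.

(a) Suppose that $\hat n\cdot p\notin\beta\hat n_0\Z$. Take $T=\theta(\hat n\cdot x)$, where $\theta$ is smooth, $\theta(0)=0$ and $\theta(\hat n\cdot p)=|q|$. We choose $\theta$ with period $\beta|\hat n_0|$ if $\hat n_0\ne0$, and with compact support if $\hat n_0=0$. Then $T$ is a function on $M$ and $\nabla_{\!\perp}T=0$.

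In the other two cases we can choose the representative of $w$ so that $p\cdot q=0$. Since $w\in\Omega$, we then have $|p|>|q|$.

(b) Suppose that $p\cdot q=0$ and $\hat n_0\ne0$. Choose $\psi\in C_c^\infty(\R)$ with $\psi(0)=0$, $\psi(|p|)=|q|$ and $\sup|\psi'|<1$. Choose a smooth $\theta$ with $0\le\theta\le1$ and $\theta(0)=1$, supported in $(-\beta|\hat n_0|/2,\beta|\hat n_0|/2)$. Put
\begin{equation}
T(x)\,=\,\sum_{k\in\Z}T_0(x+k\beta e_0)\,,\qquad T_0(x)\,=\,\theta(\hat n\cdot x)\,\psi\big(p\cdot x/|p|\big)\,.
\end{equation}
The terms are supported in disjoint slabs, and Eq.~(\ref{want}) follows.

(c) Suppose that $p\cdot q=0$ and $\hat n_0=0$. Then every image $p+k\beta e_0$ is orthogonal to $q$, so $\ell=\dist(0,p)>|q|$ on $M$. The function $(|q|/\ell)\min\{\dist(0,x),\ell\}$ has the required values and Lipschitz constant below one. A slight smoothing, followed by an affine adjustment of its values, gives $T$.

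Optimality is seen already at zeroth order. Consider the points with a representative such that $p\cdot q=0$, $|p|<|q|$ and $q_0\neq0$. They are dense in $\X\setminus\Omega$, since any causal vector can be brought to this form by enlarging $q$ slightly and applying a small real rotation. Near such a point, all terms of Eq.~(\ref{prop}) with $k\ne0$ are holomorphic. The term $k=0$ has two boundary values, at $\rho=\pm ir$ with $r^2=|q|^2-|p|^2$. Their difference is real analytic in $r>0$. It is not identically zero, because $G\sim{\rm const}\,\rho^{(1-d)/2}e^{-m\rho}$ for large $\rho$. So $G_\beta$ jumps on a dense subset of $\X\setminus\Omega$.
\end{proof}

Theorem~\ref{T3} does not follow from locality, positivity and the relativistic KMS condition for the two-point function. Equation~(12) of Ref.~\cite{BB2} exhibits a function with all these properties, namely the free one multiplied by a constant times $\exp[-({\bf x}^2+\beta^2/4)^{1/2}/\ell]$. Its branch locus ${\bf x}^2=-\beta^2/4$ meets $\Omega$.

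For general $n$ we obtain a thermal counterpart of the extended tube of the vacuum theory~\cite{HW}, although the state is not Lorentz invariant.

\begin{corollary}
Let $\mathcal V=\{w:\re w_0>|\im{\bf w}|\}$. Suppose that some $\Lambda\in SO(d,\C)$ maps $z_1-z_2,\dots,z_{n-1}-z_n$ and $z_n+\beta e_0-z_1$ into $\mathcal V$. Then $(z_1,\dots,z_n)\in\D_n$.
\end{corollary}

\begin{proof}
The set $\Lambda^{-1}\mathcal V$ is an open convex cone. We can therefore smooth the periodic polygon through the $z_j$ to a curve $\gamma$ through the same points, with $\gamma(x_0+\beta)=\gamma(x_0)+\beta e_0$ and $\Lambda\gamma'\in\mathcal V$. Put $z(x)=\gamma(x_0)+\Lambda^{-1}(0,{\bf x})$. A tangent vector $w=Dz\,v$ has $\Lambda w=v_0\Lambda\gamma'+(0,{\bf v})$. If $v_0\ne0$, this is not causal, by Eq.~(\ref{N2}) with $\hat n=e_0$. If $v_0=0$ and $v\ne0$, it is real and nonzero. Since $w^2=(\Lambda w)^2$, we get $\nu(w)>0$ in both cases. Periodicity in $x_0$ makes the bound uniform.
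\end{proof}

\subsection{Beyond perturbation theory -- sine-Gordon model}

Let $d=2$, and consider the massless field with interaction $-2\zeta:\!\cos(\sqrt{4\pi\gamma}\,\phi)\!:$. We take $\zeta>0$ and $0<\gamma<1$, the value $\gamma=1$ being the free-fermion point. As usual, the model is defined by its neutral Coulomb gas~\cite{Frohlich}.

In the null coordinates (\ref{coord}), the massless thermal propagator is $-(4\pi)^{-1}\ln\Theta$, where $\sh y\equiv(2/\alpha)\sinh(\alpha y/2)$ and
\begin{equation}
\Theta(w)\,=\,\sh w^+\,\sh w^-\,=\,w^2\prod_{k\ge1}\frac{(w+k\beta e_0)^2}{(k\beta)^2}\,\frac{(w-k\beta e_0)^2}{(k\beta)^2}\,.
\end{equation}
Summing the principal logarithms of these factors gives a holomorphic branch of $\ln\Theta$. It is real at real points, hence periodic there, and so it is well defined on $\Omega$.

Charges $Q_i=\pm1$ at points $z_i$ have the weight $W=\prod_{i<j}\Theta(z_i-z_j)^{\gamma Q_iQ_j}$ if $\sum Q_i=0$, and $W=0$ otherwise. Let $M_L$ be the part of $M$ with spatial coordinate in $[-L,L]$. Consider an acausal section with $f$ supported in the interior of $M_L$. The correlation function of the fields $:\!e^{iQ_j\sqrt{4\pi\gamma}\,\phi}\!:$ at points $z_1,\dots,z_n$ of this section is $S_L=N_L/Z_L$, where
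\begin{equation}\label{gas}
N_L\,=\,\sum_{k\ge0}\frac{\zeta^k}{k!}\sum_{\rm charges}\int_{M_L^k}W\big(z_1,\dots,z_n,z(y_1),\dots,z(y_k)\big)\prod_{i=1}^kJ(y_i)\,d^2y_i\,,
\end{equation}
and $Z_L$ is the same series with $n=0$.

\begin{theorem}\label{T4}
The series (\ref{gas}) converges absolutely, and $S_L$ depends on the points $z_j$ but not on the section. Every point of $\D_n$ has a neighborhood on which $S_L$ is defined and holomorphic for all large $L$, and is bounded uniformly in $L$. Consequently thermodynamic limits exist along subsequences, and every such limit of the Matsubara functions extends holomorphically to $\D_n$. In particular, the two-point function is holomorphic for $z-z'\in\Omega$.
\end{theorem}

\begin{proof}
The main idea is to bound the complex gas by the geometric mean of two positive gases. The estimates on the positive gases use the Cauchy determinant~\cite{DL,Frohlich} and multiple reflections~\cite{GJ}.

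\emph{Step 1: compactly supported deformations suffice.} For any $\epsilon>0$ there is a logarithmic cutoff $\chi\in C_c^\infty(M)$ with $0\le\chi\le1$, equal to $1$ at the given points, and with $|\nabla\chi|\le\epsilon/(1+|x_1|)$. Since $f$ grows at most linearly, $D(\chi f)=\chi Df+O(\epsilon)$. By Eq.~(\ref{N1}), the section $x+i\chi f$ is acausal for small $\epsilon$.

\emph{Step 2: factorization.} Let $Aq=(q_1,-q_0)$. For real $x$ one has $\Theta(x)=|\sh x^-|^2$. For $w=p+iq$ one has $w^-=(p+Aq)^-$ and $\overline{w^+}=(p-Aq)^-$. Thus $|\Theta(w)|^2=\Theta(p+Aq)\,\Theta(p-Aq)$, and
\begin{equation}\label{factor}
|W(z)|\,=\,W(F_+)^{1/2}\,W(F_-)^{1/2}\,,\qquad F_\pm=\re z\pm A\im z\,,
\end{equation}
where $F_\pm$ act on all arguments. By Lemma~\ref{L1}, $F_\pm$ are diffeomorphisms of $M$ with Jacobians at least $\kappa^2$. They are the identity outside the support of $f$.

For $N$ positive charges at real points $y_i$ and $N$ negative charges at real points $y'_j$, Cauchy's identity gives
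\begin{equation}\label{cauchy}
W\,=\,\big|\det\mathcal K(y_i,y'_j)\big|^{2\gamma}\,,\qquad\mathcal K(y,y')\,=\,1/\sh(y^--y'^-)\,.
\end{equation}
Together with Eq.~(\ref{factor}) and Lemma~\ref{L1}, this shows that $|W|\le C_N\sum_\pi\prod_i\dist(y_i,y'_{\pi(i)})^{-2\gamma}$ on the section. This bound is integrable over $M_L^k$ at fixed distinct external points. Each term of Eq.~(\ref{gas}) is therefore holomorphic in $s$ and $h$. The real diffeomorphisms $x+rf$ preserve $M_L$, so the proof of Theorem~\ref{T2} shows that each term is independent of the section. In particular $Z_L$ has its Euclidean value, and $Z_L\ge1$.

\emph{Step 3: stability.} For any kernel $\mathcal K$ and $0<r\le2$ we claim that
\begin{equation}\label{detineq}
\int\big|\det\mathcal K(y_i,y'_j)\big|^r\prod_{i=1}^Nd^2y_i\,d^2y'_i\ \le\ N!\,\Big(\int|\mathcal K|^r\Big)^N.
\end{equation}
For $r\le1$ this follows by expanding the determinant and using the subadditivity of $|\cdot|^r$. For $r=2$ the left-hand side equals $N!\int\det[(\mathcal K^\dagger\mathcal K)(y'_i,y'_j)]$, and the determinant of a positive matrix is at most the product of its diagonal entries. For $1<r<2$, take $\mathcal K$ simple with $\int|\mathcal K|^r=1$. Apply the three-lines theorem to the determinants of the kernels $|\mathcal K|^{r(1-u/2)}e^{i\arg\mathcal K}$, with $0\le\re u\le1$. Their $L^1$ norm is at most $N!$ for $\re u=0$, and their $L^2$ norm is at most $(N!)^{1/2}$ for $\re u=1$. At $u=2-2/r$ the $L^r$ norm is thus at most $(N!)^{1/r}$. Fatou's lemma extends this to general $\mathcal K$.

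Let $Z[\omega]$ be the Euclidean partition function with a position-dependent fugacity $\omega\ge0$. Suppose that $\omega\le\bar\zeta$ and that $\omega$ is supported in a slab of length $\ell$. Equations~(\ref{cauchy})-(\ref{detineq}) give
\begin{equation}\label{stab}
Z[\omega]\,\le\,\sum_N\frac{\bar\zeta^{2N}}{(N!)^2}\,N!\,(c\ell)^N\,=\,e^{c\bar\zeta^2\ell}\,,\qquad c=\beta\int_M|\sh x^-|^{-2\gamma}d^2x<\infty\,.
\end{equation}

\emph{Step 4: raising the fugacity locally costs a bounded factor.} Let $\vartheta$ be the reflection $x_1\to-x_1$. For $x_1,x_1'>0$,
\begin{equation}
-\ln\Theta(x-\vartheta x')\,=\,2\ln\alpha-\alpha(x_1+x_1')+\sum_{k\ge1}\frac2k\re\Big(e^{-k\alpha x^-}\,\overline{e^{-k\alpha x'^-}}\Big)\,.
\end{equation}
Take two configurations $\mathsf c,\mathsf c'$ in the half-cylinder $x_1>0$, with total charges $Q,Q'$. Reflect $\mathsf c'$ and reverse its charges. The weight of the union is
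\begin{equation}
\delta_{QQ'}\,\Phi(\mathsf c)\,\Phi(\mathsf c')\,\exp\Big[\sum_{k\ge1}\frac{2\gamma}{k}\re\big(u_k(\mathsf c)\overline{u_k(\mathsf c')}\big)\Big]\,,\qquad u_k(\mathsf c)=\sum_iQ_ie^{-k\alpha x_i^-},
\end{equation}
with a positive function $\Phi$. This kernel is positive semidefinite and pointwise nonnegative. The Cauchy--Schwarz inequality, applied first to compact sets of configurations and then extended by monotone convergence, gives
\begin{equation}\label{RP}
Z[\omega+\vartheta\omega']^2\,\le\,Z[\omega+\vartheta\omega]\,Z[\omega'+\vartheta\omega']
\end{equation}
for $\omega,\omega'$ supported in $x_1>0$.

Fix $R<L$ and $\bar\zeta\ge\zeta$. Let $\Xi(r)$ be the partition function with fugacity $\bar\zeta$ on a slab of length $r$, and fugacity $\zeta$ on two adjoining slabs, each of length $L-R$. Placing the mirror at one end of the central slab, Eq.~(\ref{RP}) gives $\Xi(r)^2\le\Xi(0)\,\Xi(2r)$. By iteration, $\Xi(r)/\Xi(0)\le[\Xi(2^jr)/\Xi(0)]^{2^{-j}}$. We let $j\to\infty$ and use Eq.~(\ref{stab}) together with $1\le\Xi(0)=Z_{L-R}\le Z_L$. The result is
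\begin{equation}\label{ratio}
\Xi(2R)\,\le\,e^{2c\bar\zeta^2R}\,Z_L\,.
\end{equation}

\emph{Step 5: the uniform bound.} Fix a point of $\D_n$. By Step~1 there is a family (\ref{famH}) through it, with $h$ in a polydisc $\Delta$, whose members are Euclidean outside some $M_R$ that contains the points $x_j$. Choose $\zeta_1\ge\zeta$ such that $\zeta|J|\le\kappa^2\zeta_1$ on this family. Let $\widetilde N$ be the Euclidean series (\ref{gas}) with fugacity $\zeta_1$ on $M_R$ and $\zeta$ on $M_L\setminus M_R$. Let $\Sigma(h)$ be the sum of the moduli of the terms of $N_L$ at the points $z_j+h_j=p_j+iq_j$.

We use Eq.~(\ref{factor}), apply the Cauchy--Schwarz inequality, and change variables by $F_\pm$ in the two factors. This gives
\begin{equation}\label{CS}
\Sigma(h)^2\,\le\,\widetilde N\big((p_j+Aq_j)_j\big)\ \widetilde N\big((p_j-Aq_j)_j\big)\,.
\end{equation}
Next take $\bar\zeta=2\zeta_1$ in Step~4, and expand $\Xi(2R)$ in the additional fugacity $\zeta_1$ on $M_R$. All terms are positive, and one of them is $(\zeta_1^n/n!)\int_{M_R^n}\widetilde N$. The map $(p,q)\mapsto(p+Aq,p-Aq)$ is a linear isomorphism. Integrating Eq.~(\ref{CS}) and using Eq.~(\ref{ratio}), we therefore obtain
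\begin{equation}
\int_\Delta\Sigma(h)^2\,d^{4n}h\ \le\ C\Big(\int_{M_R^n}\widetilde N\Big)^2\ \le\ C'Z_L^2\,,
\end{equation}
with $C'$ independent of $L$. The terms of $N_L$ are holomorphic in $h$, so their moduli obey the mean value inequality. On a smaller polydisc the series thus converges absolutely and uniformly, and $|N_L|\le C''Z_L$.

The statements about limits now follow from Montel's theorem, since a holomorphic function on $\D_n$ is determined by its values at real points.
\end{proof}

\section{Discussion and Conclusions}\label{S5}

We have replaced the one-parameter family of Ref.~\cite{BJL} by the class of all sections that obey the Euclidean resolvent bound, together with their real-time limits. On this class the unification of the thermal formalisms is an identity between renormalized Green functions. The reason is geometric. The complex causal cone is a union of linear spaces, so a condition on tangent vectors controls all chords. The same condition is preserved when the imaginary part of a section is scaled to zero, so every acausal section comes with a Wick rotation of its own.

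The geometry also gives information that time paths do not. Helical sections show that perturbative interactions create no new singularities of the thermal propagator on the first sheet, at any complex separation. In the sine-Gordon model this remains true after the series is summed.

Reference~\cite{BJL} asks whether the picture extends to systems out of equilibrium. Theorem~\ref{T2} rules out one route. However inhomogeneous an acausal section may be, its Green functions are those of the equilibrium state at inverse temperature $\beta$. A non-equilibrium state requires a change of the ambient geometry, of the couplings, or of the class of sections.

The limits of our results should be kept in mind. Theorems~\ref{T2} and~\ref{T3} concern the coefficients of a formal series for massive scalar fields at distinct points. We have not treated gauge fields, nor the limit in which the vertical parts of a time path are discarded. For $n\ge3$ we do not know whether $\D_n$ is the largest possible domain. For the sine-Gordon model we have not discussed uniqueness of the thermodynamic limit or growth near real times. Whether Theorem~\ref{T3} holds non-perturbatively in general, and for $P(\phi)_2$ in particular, remains open.

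\end{document}
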